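\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\bar{\overline}
\newcommand{\la}{\overleftarrow}
\newcommand{\ra}{\overrightarrow}
\newcommand{\lp}{{}^{\infty}{+}}

\begin{document}

\title{A short proof of the kneading criterion\\ for Lozi maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Misiurewicz and \v{S}timac proved that the kneading sequences of a Lozi
map $L_{a,b}(x,y)=(1+y-a|x|,bx)$ determine the symbolic dynamics on its
strange attractor. We give a short proof, which replaces their Markov
partition and folding tree by the connectedness of the real line. On the
unstable manifold it applies whenever $a>1+|b|$ and $b\ne0$.
\end{abstract}

\section{Introduction}\label{sec:intro}

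In the kneading theory of Milnor and Thurston \cite{MT}, one decides
whether a sequence is an itinerary for a unimodal map by comparing its
shifts with the itinerary of the critical value. The classical proof is
an intermediate value argument (see also \cite[Section~II.3]{CE}).
Itineraries depend monotonically on the point and jump only at preimages
of the critical point, and the sequences that are jumped over are those
with a shift that is too large.

For once-folding maps of the plane, Cvitanovi\'c, Gunaratne and Procaccia
\cite{CGP} proposed to use a whole front of such bounds. Ishii \cite{I}
carried this out for the Lozi maps \cite{L}, with a front defined by
series of continued fractions. Misiurewicz and \v{S}timac \cite{MS} found
a criterion closer to the one-dimensional one, in which the bounds are the
itineraries of the countably many turning points of an unstable manifold
$R$. To prove it, they cut $R$ into basic arcs, code the arcs by words,
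arrange them into a folding tree, and identify the essential itineraries
with paths in that tree. Where a path cannot be continued, they trace an
endpoint of an arc back to a turning point and obtain a violated
inequality. The same proofs are used for Lozi-like maps in \cite{MS2}, and
Boro\'nski and \v{S}timac \cite{BS} build on this approach for H\'enon
maps.

Here we prove the criterion \cite[Theorem~11]{MS} by running the classical
argument once along the whole of $R$. This is made possible by one
observation: \emph{the essential itineraries of a point are the least and
the greatest of all its itineraries}. The order intervals between these
extremes do not overlap, by monotonicity, and they cover all sequences
with the right past, by connectedness. The kneading inequalities say
exactly that a sequence is not strictly inside any of them, so both
implications follow. We need no partition of $R$, no tree, and no
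geometric description of the folds. For completeness we also prove the
passage from $R$ to the attractor, \cite[Theorem~9]{MS}. The equivalence
of the kneading set with the folding pattern and the folding tree is a
separate result of \cite{MS}, which we neither use nor reprove.

Sections~\ref{sec:pre} and~\ref{sec:def} fix the notation and recall the
definitions from \cite{MS}. Section~\ref{sec:orders} contains three lemmas
on the order of itineraries, and Section~\ref{sec:symbolic} contains the
two theorems.

\section{Preliminaries}\label{sec:pre}

Throughout, $a>1+|b|$ and $b\ne0$, and $L=L_{a,b}$ is the corresponding
homeomorphism of the plane. If $x_n(P)$ denotes the first coordinate of
$L^n(P)$, then $P=(x_0,bx_{-1})$ and
\[
x_{n+1}=1-a|x_n|+bx_{n-1},\qquad n\in\Z.
\]

The point $X=(\xi,b\xi)$, where $\xi=1/(1+a-b)>0$, is fixed. The
characteristic polynomial $z^2+az-b$ of $DL(X)$ is negative at $-1$ and
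positive at $1$. Hence $X$ is a saddle, with unstable eigenvalue
$\lambda<-1$ and eigenvector $(1,b/\lambda)$. Let $R$ be its unstable
manifold. The segment $\gamma(t)=X+t(1,b/\lambda)$, $|t|\le\xi$, lies in
the closed right half-plane, where $L$ is affine, so it is a local
unstable manifold. The rule $\gamma(\lambda t)=L(\gamma(t))$ extends
$\gamma$ to a continuous bijection $\R\to R$. The functions
$x_n(t):=x_n(\gamma(t))$ are continuous, and
\begin{equation}\label{e:past}
x_n(t)=\xi+\lambda^nt\qquad\text{whenever } |\lambda^nt|\le\xi.
\end{equation}
In particular, $x_n(t)>0$ for all sufficiently negative $n$, uniformly for
$t$ in a bounded set.

The parameters considered in \cite{MS} form the set $S$ defined by $b>0$,
$a\sqrt2>b+2$, $b<\frac{a^2-1}{2a+1}$ and $2a+b<4$. They satisfy our
assumption, because $\frac{a^2-1}{2a+1}<a-1$ for $a>1$. Misiurewicz
\cite{M} proved that for $(a,b)\in S$ the closure $\Lambda$ of $R$ is
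compact and is the strange attractor of $L$. This is the only result we
quote, and it serves only to identify the set $\Lambda$ in
Theorem~\ref{t:attractor}.

\section{Definitions}\label{sec:def}

We identify the symbols $-,+$ with the numbers $-1,+1$. The space
$\{-,+\}^{\Z}$ has the product topology and the shift $\sigma$. A sequence
$\bar p$ has \emph{tails} $\la p_n=\dots p_{n-1}p_n$ and
$\ra p_n=p_np_{n+1}\dots$, which we regard as one-sided words. We write
$\lp$ for the word $\dots{+}{+}{+}$, and $\Omega$ for the set of all
$\bar p$ with $\la p_n=\lp$ for some $n$.

{\bf Itineraries.} A sequence $\bar p$ is an \emph{itinerary} of $P$ if
$p_nx_n(P)\ge0$ for all $n$. Call $n$ a \emph{zero} of $P$ if $x_n(P)=0$.
The symbols of an itinerary are free at the zeros and forced elsewhere.
Let $I(t)$ be the set of all itineraries of $\gamma(t)$.
By~\eqref{e:past}, $I(t)\subset\Omega$, and a point of $R$ that has zeros
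has a first one.

If itineraries of $P$ and $Q$ have the same symbol $p_n$ in place $n$,
then the differences $d_i=x_i(Q)-x_i(P)$ satisfy
\begin{equation}\label{e:diff}
d_{n+1}=-ap_nd_n+bd_{n-1}.
\end{equation}

{\bf Essential itineraries.} We use the selection rule of
\cite[Section~3]{MS}. An itinerary $\bar p$ of $\gamma(t)$ is
\emph{essential} if for every zero $l$ of $\gamma(t)$ other than the first
one, $p_lx_l(s)>0$ for all $s\ne t$ close enough to $t$. Such sequences
are called \emph{essential $R$-admissible}, and they form the set
$\Sigma_R^e$. Since $L$ acts on the parameter by $t\mapsto\lambda t$, the
shift maps the essential itineraries of $P$ onto those of $L(P)$. The
closure of $\Sigma_R^e$ is denoted by $\Sigma_\Lambda^e$, and its elements
are called \emph{essential admissible}.

{\bf Kneading sequences.} A point of $R$ is a \emph{turning point} if its
first zero is $-1$. A \emph{kneading sequence} is an essential itinerary
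of a turning point.

\section{Orders}\label{sec:orders}

For distinct words $\ra p=p_0p_1\dots$ and $\ra q=q_0q_1\dots$ that first
differ in place $n$, the \emph{parity-lexicographical order} is given by
\[
\ra p\prec\ra q\quad\Longleftrightarrow\quad
q_n=\prod_{0\le i<n}(-p_i).
\]
This is a linear order. Putting $-$ in front of both words preserves it,
and putting $+$ in front reverses it. As in \cite{MS}, we order $\Omega$
by setting $\bar p\prec\bar q$ if $\ra p_N\prec\ra q_N$, where $N$ is even
and $\la p_N=\la q_N=\lp$. The choice of $N$ does not matter, because the
prefix ${+}{+}$ preserves the order.

Since every comparison is decided at the first difference, we have the
following property.
\begin{enumerate}
\item[(O)] For each $n$, the sequences of $\Omega$ with a prescribed tail
$\la p_n$ form an order interval. On it the order is either that of the
tails $\ra p_{n+1}$ or its reverse.
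\end{enumerate}

The first lemma is a weak form of \cite[Lemma~5]{MS}. Its proof is the
usual invariant cone argument, written as one inequality.

\begin{lem}\label{l:mono}
If $s<t$, $\bar p\in I(s)$ and $\bar q\in I(t)$, then
$\bar p\preceq\bar q$.
\end{lem}

\begin{proof}
Let $d_n=x_n(t)-x_n(s)$. Take an even $N$ with
$|\lambda^Ns|,|\lambda^Nt|<\xi$, so that $\la p_N=\la q_N=\lp$, and put
$\eps_n=\prod_{N\le i<n}(-p_i)$. By~\eqref{e:past}, the inequality
$\eps_nd_n>|d_{n-1}|$ holds for $n=N$. If it holds for $n$ and $p_n=q_n$,
then~\eqref{e:diff} gives
\[
\eps_{n+1}d_{n+1}\ge a\eps_nd_n-|b|\,|d_{n-1}|\ge(a-|b|)|d_n|>|d_n|.
\]
So if $\bar p$ and $\bar q$ first differ in place $n$, then
$\eps_nd_n>0$. Also $q_nd_n=q_nx_n(t)+p_nx_n(s)\ge0$. Hence $q_n=\eps_n$,
that is, $\bar p\prec\bar q$.
\end{proof}

The second lemma is purely combinatorial.

\begin{lem}\label{l:extremes}
The set $I(t)$ has a least element $\bar u(t)$ and a greatest element
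$\bar v(t)$, which coincide if $\gamma(t)$ has no zeros. If $\gamma(t)$
has the first zero $j$, then they differ in place $j$ only. In that case,
writing $\bar u=\bar u(t)$, for every $\bar p\in\Omega$ we have
\[
\bar u(t)\prec\bar p\prec\bar v(t)\quad\Longleftrightarrow\quad
\la p_{j-1}=\la u_{j-1}\ \text{ and }\ \ra p_{j+1}\succ\ra u_{j+1}.
\]
\end{lem}

\begin{proof}
Without zeros there is only one itinerary. Otherwise all itineraries agree
before place $j$, and their tails from place $j$ on are the words
${-}\tau$ and ${+}\tau$, where $\tau$ runs over a product of nonempty
subsets of $\{-,+\}$. This product has a least element $\kappa$, found by
choosing its symbols one after another. For an arbitrary right-infinite
word $\tau$, we have
\[
{-}\kappa\prec{-}\tau\prec{+}\tau\prec{+}\kappa
\ \text{ if }\tau\succ\kappa,\qquad
{-}\tau\preceq{-}\kappa\prec{+}\kappa\preceq{+}\tau
\ \text{ if }\tau\preceq\kappa.
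\]
By (O), the two itineraries that end in ${-}\kappa$ and ${+}\kappa$ are
therefore the extremes of $I(t)$, and the sequences strictly between them
are as stated.
\end{proof}

The third lemma shows that the extremes are the one-sided limits of
itineraries.

\begin{lem}\label{l:limits}
Let $t\in\R$ and $n\in\Z$. If $s<t$ $($respectively $s>t)$ is close enough
to $t$, then every element of $I(s)$ agrees with $\bar u(t)$
$($respectively $\bar v(t))$ in all places $i\le n$. Moreover, the
essential itineraries of $\gamma(t)$ are exactly $\bar u(t)$ and
$\bar v(t)$.
\end{lem}

\begin{proof}
By~\eqref{e:past} and continuity, for $s$ close to $t$ we have
$x_i(s)x_i(t)>0$ for all $i\le n$ with $x_i(t)\ne0$. So each
$\bar p\in I(s)$ agrees up to place $n$ with some $\bar r\in I(t)$. By
Lemma~\ref{l:mono}, $\bar p\preceq\bar u(t)\preceq\bar r$ if $s<t$, and
$\bar r\preceq\bar v(t)\preceq\bar p$ if $s>t$. The first claim now
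follows from (O).

Let $l$ be a zero of $\gamma(t)$ other than the first one. Then
$u_l(t)=v_l(t)$ by Lemma~\ref{l:extremes}. For $s\ne t$ close to $t$,
\emph{every} element of $I(s)$ has this symbol in place $l$, which means
that $u_l(t)x_l(s)>0$. Thus an itinerary of $\gamma(t)$ is essential if
and only if it agrees with $\bar u(t)$ except possibly at the first zero.
By Lemma~\ref{l:extremes}, these itineraries are $\bar u(t)$ and
$\bar v(t)$.
\end{proof}

\section{Symbolic dynamics}\label{sec:symbolic}

We first check that $\Sigma_\Lambda^e$ is the right symbolic model of the
attractor. The compactness argument is that of \cite[Theorem~9]{MS}, and
the uniqueness of the point is due to Ishii \cite{I}. This theorem is not
used in the proof of the criterion.

\begin{theorem}\label{t:attractor}
Suppose that the closure $\Lambda$ of $R$ is compact, as it is for
$(a,b)\in S$. Then each element of $\Sigma_\Lambda^e$ is an itinerary of
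exactly one point of $\Lambda$, and $\Sigma_\Lambda^e$ is the smallest
closed set that contains an itinerary of every point of $\Lambda$.
\end{theorem}

\begin{proof}
The pairs $(P,\bar p)\in\Lambda\times\Sigma_\Lambda^e$ in which $\bar p$
is an itinerary of $P$ form a compact set. Its projections contain the
dense sets $R$ (by Lemma~\ref{l:limits}) and $\Sigma_R^e$, so both are
onto. If two points of $\Lambda$ have a common itinerary, then
$D=\sup_n|d_n|$ is finite, since $L(\Lambda)=\Lambda$,
and~\eqref{e:diff} gives $aD\le(1+|b|)D$. So $D=0$ and the points
coincide.

By Lemma~\ref{l:limits}, each function $x_n$ vanishes only at isolated
parameters. Hence $I(s)$ has one element for all but countably many $s$. A
closed set that contains an itinerary of every point contains these
elements. By Lemma~\ref{l:limits} it contains all $\bar u(t)$ and
$\bar v(t)$, and so it contains $\Sigma_\Lambda^e$.
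\end{proof}

We come to the main theorem, the criterion of Misiurewicz and \v{S}timac.

\begin{theorem}\label{t:main}
A sequence $\bar p\in\Omega$ is essential $R$-admissible if and only if
\begin{equation}\label{e:knead}
\la p_m=\la k_{-2}\quad\Longrightarrow\quad\ra p_{m+2}\preceq\ra k_0
\end{equation}
for every $m\in\Z$ and every kneading sequence $\bar k$.
\end{theorem}

\begin{proof}
The points of $R$ with the first zero $m+1$ are the points $L^{-m-2}(T)$,
where $T$ is a turning point. By Lemma~\ref{l:limits}, their extreme
itineraries are the sequences $\sigma^{-m-2}(\bar k)$, where $\bar k$ is a
kneading sequence. So, by Lemma~\ref{l:extremes} with $j=m+1$, the
condition in the theorem says precisely that
\begin{equation}\label{e:gap}
\text{there is no $t\in\R$ with }\ \bar u(t)\prec\bar p\prec\bar v(t).
\end{equation}

An essential itinerary is $\bar u(s)$ or $\bar v(s)$ for some $s$. It
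satisfies~\eqref{e:gap}: clearly $t=s$ is impossible, and $t\ne s$ is
excluded by Lemma~\ref{l:mono}.

Conversely, assume~\eqref{e:gap}, and consider the disjoint sets
\[
A=\{t:\bar v(t)\prec\bar p\},\qquad B=\{t:\bar p\prec\bar u(t)\}.
\]
They are open: for $t\in A\cup B$, apply Lemma~\ref{l:limits} with $n$
beyond the first places where $\bar u(t)$ and $\bar v(t)$ differ from
$\bar p$. Neither of them is $\R$. Indeed, take any $n$ with
$\la p_n=\lp$, and let $t=-\xi\lambda^{-n}$. By~\eqref{e:past}, some
$\bar q\in I(t)$ has $\la q_{n-1}=\lp$ and $q_n=-$. For even $n$ we get
$\bar q\prec\bar p$, so $t\notin B$. For odd $n$ we get
$\bar p\prec\bar q$, so $t\notin A$.

Since $\R$ is connected, some $t$ lies outside $A\cup B$, that is,
$\bar u(t)\preceq\bar p\preceq\bar v(t)$. By~\eqref{e:gap}, $\bar p$
equals $\bar u(t)$ or $\bar v(t)$, so it is essential by
Lemma~\ref{l:limits}.
\end{proof}

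Thus the kneading sequences determine $\Sigma_R^e$, and with it the
symbolic model $\Sigma_\Lambda^e$ of the attractor. Explicitly, $\bar q$
is essential admissible if and only if for each $n$ it agrees in the
places $-n,\dots,n$ with some $\bar p\in\Omega$ that satisfies all the
conditions~\eqref{e:knead}.

{\bf The normalized form.} In \cite[Theorem~11]{MS} the sequence is
shifted so that $\la p_{-1}=\lp$ and $p_0=-$. A kneading sequence is
written as $\lp\,\alpha\,{\pm}\cdot\ra k_0$, where the word $\alpha$ is
empty or begins with $-$. Then~\eqref{e:knead} takes the form stated
there:
\[
\alpha=p_0\dots p_m\quad\Longrightarrow\quad
\sigma^{m+2}(\ra p_0)\preceq\ra k_0.
\]
The range of $m$ is left implicit in \cite{MS}. It has to include negative
values, for which $\alpha$ is empty and $\sigma^{m+2}(\ra p_0)$ stands for
$\ra p_{m+2}$. For example, the sequence $\lp\cdot{-}{-}{-}\dots$
satisfies~\eqref{e:knead} for all $m\ge-2$, because ${-}{-}{-}\dots$ is
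the least word. However, for $(a,b)=(1.7,0.18)\in S$ the turning point
$L(\gamma(-\xi))$ has $\la k_{-2}=\lp$ and
$(x_0,x_1,x_2,x_3)=(\frac{10}{9},-\frac89,-\frac{14}{45},\frac{14}{45})$.
Hence $\ra k_0={+}{-}{-}{+}\ldots\prec{+}{-}{-}{-}\ldots=\ra p_{-1}$, and
the sequence is excluded by the condition with $m=-3$.

\end{document}
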